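\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\GCE}{GCE}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathscr{A}}

\title{Critical structures of holomorphic self-maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extending a theorem of M.~Heins on finite Blaschke products, O.~Ivrii parametrized inner functions, modulo M\"obius transformations, by cyclic invariant subspaces of the weighted Bergman space $A^2_1$. We remove the assumption that the function is inner. Arbitrary holomorphic self-maps of the disk correspond to cyclic de Branges subspaces of $A^2_1$, and this bijection is an order isomorphism and a homeomorphism. We also show that the critical structure of a function in $H^p$, $0<p\le\infty$, can be divided out of its derivative without leaving $H^p$. The main tool is the Gauss curvature equation with boundary data that may be infinite on an arbitrary measurable set.
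\end{abstract}

\section{Introduction}

The proper holomorphic self-maps of the unit disk $\D$ are the finite Blaschke products. They can be classified by their zeros or, as M.~Heins \cite{heins} found, by the zeros of their derivatives. Call two self-maps {\em equivalent} if one is obtained from the other by post-composing with an element of $\aut(\D)$.

\begin{theorem}[Heins]
Any $d-1$ points of $\D$, counted with multiplicity, form the critical set of exactly one equivalence class of Blaschke products of degree $d$.
\end{theorem}

A self-map is {\em inner} if its radial limits are unimodular almost everywhere. To classify inner functions, one replaces the critical set by a subspace of the weighted Bergman space $A^2_1$. This is the space of derivatives of $H^2$ functions, which we equip with the norm
$$
\|K\|^2=\frac1\pi\int_\D|K(z)|^2\log\frac1{|z|}\,|dz|^2\asymp\int_\D|K(z)|^2(1-|z|^2)\,|dz|^2 .
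$$
We write $[H]$ for the closure of the polynomial multiples of $H$, and call such subspaces {\em cyclic}.

\begin{theorem}[Ivrii]\label{ivrii}
The map $I\to[I']$ is a bijection between equivalence classes of non-constant inner functions and non-zero cyclic subspaces of $A^2_1$.
\end{theorem}

This was conjectured in \cite{ivrii1}. The main theorem of that paper produces an inner function with $I'\in[H]$, along with bounded functions whose derivatives generate $[H]$. The equality $[I']=[H]$ was proved recently in \cite{ivrii2}.

For general self-maps, the invariant $[F']$ is far too coarse: it does not even distinguish the maps $rz$, $0<r\le1$. In this paper, we find a complete invariant and determine its range.

\subsection{De Branges' theorem}

The theory of zeros suggests what to look for. Let $Y$ be $H^2$ or $A^2_1$. By a {\em de Branges subspace} of $Y$, we mean a Hilbert space $\M\subset Y$ with $z\M\subset\M$ whose {\em excess} $e(K)=\|K\|^2_\M-\|K\|_Y^2$ satisfies
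$$
e(zK)=e(K)\ge0,\qquad K\in\M .
$$
It is {\em cyclic} if the polynomial multiples of one function are dense in the norm of $\M$. The de Branges subspaces with zero excess are the closed invariant subspaces. De Branges extended Beurling's theorem from inner functions to the whole unit ball of $H^\infty$, see \cite{sarason}:

\begin{theorem}[de Branges]
The non-zero de Branges subspaces of $H^2$ are the spaces $bH^2$ with the norm $\|bq\|=\|q\|_{H^2}$, where $0<\|b\|_{H^\infty}\le1$. The function $b$ is unique up to a rotation.
\end{theorem}

\subsection{Critical structures of self-maps}

Given a non-constant holomorphic map $F:\D\to\D$, let
$$
\lambda_F=\frac{2|F'|}{1-|F|^2}.
$$
Write $m$ for normalized arclength on $\T$. We define $\M_F$ as the set of $K\in A^2_1$ for which $K/F'$ is holomorphic and the integrals below are bounded in $r$, and put
\begin{equation}\label{eq:norm}
\|K\|_F^2=\|K\|^2+\lim_{r\to1}\int_{\T}\frac{|K(r\zeta)|^2}{\lambda_F(r\zeta)^2}\,dm(\zeta).
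\end{equation}
The limit exists by Lemma \ref{trace}. For example, $\M_z=A^2_1$, while for $0<r<1$ the space $\M_{rz}$ is $H^2$, with excess $\bigl(\frac{1-r^2}{2r}\bigr)^2\|K\|^2_{H^2}$.

\begin{theorem}\label{classification}
{\em (a)} The map $F\to\M_F$ is a bijection between equivalence classes of non-constant holomorphic self-maps of $\D$ and non-zero cyclic de Branges subspaces of $A^2_1$. The space $\M_F$ is generated by $F'$, and has zero excess if and only if $F$ is inner.

{\em (b)} $\M_{F_1}$ is contractively contained in $\M_{F_2}$ if and only if $\lambda_{F_1}\le\lambda_{F_2}$.

{\em (c)} Let $F_n,F$ be non-constant self-maps which fix the origin. There are unimodular constants $c_n$ with $c_nF_n\to F$ in $H^2$ if and only if, for each $a\in\D$, the reproducing kernel of $\M_{F_n}$ at $a$ converges in $A^2_1$ to that of $\M_F$.
\end{theorem}

Theorem \ref{ivrii} is the zero excess case of (a), and is not used in the proof. Our second result strengthens Theorem \ref{ivrii} in another way. It is a counterpart, for critical points, of F.~Riesz's factorization theorem.

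\begin{theorem}\label{division}
Let $0<p\le\infty$. The derivative of any non-constant $f\in H^p$ factors as
$$
f'=I'\cdot f_0',\qquad \|f_0\|_{H^p}\le C_p\|f\|_{H^p},
$$
where $I$ is inner, $I(0)=0$, and $f_0$ has no critical points. For $p\ge2$, one has in addition $[I']=[f']$ and $[f_0']=A^2_1$.
\end{theorem}

This may be compared with the factorization by extremal functions in Bergman spaces \cite{hedenmalm,ARS}. There, division is contractive, but the divisor depends on the norm of the space.

\subsection{Liouville's theorem}

Following D.~Kraus \cite{kraus}, for a holomorphic function $H\not\equiv0$ we consider the equation
\begin{equation}\tag{$\GCE_H$}
\Delta u=|H|^2e^{2u}.
\end{equation}
Liouville's theorem, in the form of \cite[Theorem 3.3]{KR}, says that any solution on $\D$ satisfies $|H|e^u=\lambda_F$ for a self-map $F$, its {\em Liouville map}, and that $\lambda_F$ determines $F$ up to equivalence. By a {\em metric}, we always mean a function $\lambda_F$ with $F$ non-constant. The Schwarz--Pick lemma gives $\lambda_F\le2/(1-|z|^2)$.

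As in the Sz.-Nagy--Foias model, we represent the excess by a second coordinate on the circle, and study cyclic subspaces of
$$
\A=A^2_1\oplus L^2(\T,m).
$$
To a generator $(H,\omega)$ we attach a solution of $\GCE_H$ with boundary data $-\log|\omega|$. For $\omega=0$, it is the canonical solution of \cite{ivrii1}.

Several of our tools are borrowed. Lemma \ref{lower} is a pointwise estimate of the kind studied in \cite{GV}. The potential $L$ in Section \ref{sec:generator} was used by D.~Luecking \cite{luecking} for zero sets, and Lemma \ref{jones} is the exponential trick of P.~Jones \cite{jones}. Dilations are estimated separately on a disk and an annulus, as in \cite{ivrii2}.

\section{Background in PDE}

We write $s^*$ for the radial limit of a function $s$, and $P[\,\cdot\,]$ for the Poisson integral. We also set
$$
G(z,w)=\log\Bigl|\frac{1-\overline wz}{z-w}\Bigr|,\qquad G[\phi](z)=\frac1{2\pi}\int_\D G(z,w)\phi(w)\,|dw|^2 .
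$$
The classical boundary theorems that we use can be found in \cite{garnett,tsuji}. In particular, if $s$ is subharmonic and the functions $s(r\,\cdot)$ are bounded in $L^1(m)$, then $s^*$ exists a.e.\ by Littlewood's theorem. If the functions $s^+(r\,\cdot)$ are also uniformly integrable, then $s\le P[s^*]$ by Fatou's lemma. We call this the {\em maximum principle}.

For $x=(K,\chi)\in\A$, write $K=f'$ with $f\in H^2$, $f(0)=0$, and put
$$
U_K=2G[|K|^2]=\tfrac12\bigl(P[|f|^2]-|f|^2\bigr),\qquad N_x=U_K+P[|\chi|^2].
$$
Then $\Delta N_x=-2|K|^2$ and $N_x(0)=\|x\|^2$. As $r\to1$, we have $U_K(r\,\cdot)\to0$ and $N_x(r\,\cdot)\to|\chi|^2$, both a.e.\ and in $L^1$. Moreover,
\begin{equation}\label{eq:majorant}
N_x\le P[\eta],\qquad\text{where }\ \eta=\tfrac12|f|^2+|\chi|^2,\quad\int\eta\,dm=\|x\|^2 .
\end{equation}
Thus for each $z$, the quadratic form $x\to N_x(z)$ is continuous on $\A$.

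\begin{lemma}\label{trace}
Let $K\in\M_F$ and $V=|K|^2/\lambda_F^2$. Then $V(r\,\cdot)\to V^*$ a.e.\ and in $L^1$, and
$V\le U_K+P[V^*]$.
\end{lemma}

\begin{proof}
We may assume $K\not\equiv0$. The function $V=\frac14|K/F'|^2(1-|F|^2)^2$ is smooth, and $\Delta\log V=-2\lambda_F^2$ away from its isolated zeros. Hence
$$
\Delta\Theta(V)\ge-2|K|^2\Theta'(V)
$$
whenever $\Theta$ is smooth and increasing on $[0,\infty)$ and $\Theta(e^t)$ is convex. It follows that
$$
V-U_K\qquad\text{and}\qquad\sqrt{c^2+V}-\frac{U_K}{2c},\quad c>0,
$$
are subharmonic. Littlewood's theorem, applied to the first function, shows that $V^*$ exists a.e., and $V^*\in L^1$ by Fatou's lemma. The positive part of the second function is bounded in $L^2$ on circles, so the maximum principle gives
$$
\sqrt V\le c+P[\sqrt{V^*}]+U_K/(2c).
$$
Minimizing over $c$ at each point, we get $V\le2P[V^*]+4U_K$. Therefore the functions $V(r\,\cdot)$ are uniformly integrable, and the maximum principle applies to $V-U_K$.
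\end{proof}

We say that a metric $\lambda=\lambda_F$ {\em dominates} $x=(K,\chi)\in\A$ if
\begin{equation}\label{eq:dom1}
|K|^2\le\lambda^2N_x\quad\text{on }\D.
\end{equation}
By Lemma \ref{trace}, this is equivalent to
\begin{equation}\label{eq:dom2}
K\in\M_F\qquad\text{and}\qquad(|K|/\lambda)^*\le|\chi|\quad\text{a.e.}
\end{equation}
If equality holds a.e.\ in (\ref{eq:dom2}), we call $x$ {\em tight}. In this case, $\|x\|=\|K\|_F$.

\begin{lemma}\label{closed}
If $\lambda$ dominates $x$, then it dominates every vector in $[x]$. If $x$ is tight, then so is every vector in $[x]$.
\end{lemma}

\begin{proof}
Condition (\ref{eq:dom2}) is preserved under multiplication by polynomials, and (\ref{eq:dom1}) is preserved under limits. Tightness is also preserved under multiplication by polynomials. It passes to limits because for $(K_j,\chi_j)\in[x]$,
$$
\bigl|(|K_1|/\lambda)^*-(|K_2|/\lambda)^*\bigr|\le(|K_1-K_2|/\lambda)^*\le|\chi_1-\chi_2| . \qedhere
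$$
\end{proof}

\begin{lemma}[Comparison principle]\label{comparison}
Suppose that $\lambda$ dominates $x=(H,\omega)$. Let $u$ be a solution of $\GCE_H$ which is bounded above and has radial limits with $e^{u^*}|\omega|\le1$ a.e. Then $|H|e^u\le\lambda$.
\end{lemma}

\begin{proof}
The function $W=|H|^2e^{2u}/\lambda^2$ is smooth, and $\Delta\log W=2\lambda^2(W-1)$ where $W>0$. Thus $\log^+W$ is subharmonic. Since $W\le e^{2u}N_x$, the function $\log^+W$ is uniformly integrable on circles and has radial limit $0$ a.e. By the maximum principle, it vanishes.
\end{proof}

We will need the following existence theorem, see \cite{kraus} and \cite[Theorem 2.1 and its proof]{ivrii1}.

\begin{theorem}\label{existence}
For $H\in A^2_1\setminus\{0\}$ and real $h\in L^\infty(\T)$, there is a solution of $\GCE_H$ such that $u=P[h]-G[|H|^2e^{2u}]$.
\end{theorem}

We call it the solution with boundary data $h$. It satisfies $u\le\sup h$, so that $G[|H|^2e^{2u}]\le CU_H$ and $u^*=h$ a.e.

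\begin{lemma}\label{lower}
If $u$ is the solution with boundary data $h\in L^\infty$, then $|H|e^u$ dominates $x=(H,e^{-h})$.
\end{lemma}

\begin{proof}
The function $v=-\frac12\log N_x$ satisfies
$$
\Delta v=\frac{|H|^2}{N_x}+\frac{|\nabla N_x|^2}{2N_x^2}\ge|H|^2e^{2v},\qquad v\le\sup h,\qquad v^*=h .
$$
Hence $(v-u)^+$ is subharmonic, is at most $C+CU_H$, and has radial limit $0$ a.e. The maximum principle gives $v\le u$, which is (\ref{eq:dom1}).
\end{proof}

\section{Canonical solutions}

Let $x=(H,\omega)\in\A$ with $H\not\equiv0$. If $b\in H^\infty$, then $bx\in[x]$, by dominated convergence applied to the Fej\'er means of $b$. If $O$ is outer and $Ox\in\A$, then
\begin{equation}\label{eq:outer}
[Ox]=[x].
\end{equation}
Indeed, the suitably normalized outer functions $O_n$ with boundary modulus $\min(|O|,n)$ satisfy $|O_n|\le|O|$, and converge to $O$ in $\D$ and in measure on $\T$. So $O_nx\to Ox$, and the same argument applies to $1/O$.

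Taking $|O|=\min(1,1/|\omega|)$, we see that there is no loss of generality in assuming $|\omega|\le1$. Put
$$
h=-\log|\omega|:\T\to[0,+\infty],\qquad h_n=\min(h,n).
$$
Let $u_n$ be the solution of $\GCE_H$ with boundary data $h_n$, and let $\lambda_n=|H|e^{u_n}$. By Lemmas \ref{comparison} and \ref{lower}, the $u_n$ increase. They are locally uniformly bounded, by the Schwarz--Pick lemma away from the zeros of $H$ and by subharmonicity near them. By elliptic regularity, $u=\lim u_n$ is a solution. We call it the {\em canonical solution} of $x$.

\begin{theorem}\label{main}
Let $x=(H,\omega)\in\A$ with $H\not\equiv0$ and $|\omega|\le1$. Let $F$ be a Liouville map of the canonical solution $u$, and put $E=\{\zeta\in\T:\omega(\zeta)\ne0,\ |F(\zeta)|=1\}$. There is a measurable unimodular function $\theta$ on $\T$ such that
\begin{equation}\label{eq:main}
[x]=\bigl[\bigl(2F',\,\theta(1-|F|^2)\bigr)\bigr]\ \oplus\ \bigl(\{0\}\oplus L^2(E)\bigr).
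\end{equation}
The first coordinate maps the first summand isometrically onto $\M_F$. In particular, $[F']=[H]$. Furthermore, $u^*=h<\infty$ a.e.\ on $\{|F|<1\}$, and $u^*=+\infty$ a.e.\ on $\{|F|=1\}$.
\end{theorem}

\begin{remark}
For constant $\omega>0$, we recover the bounded functions of \cite[Theorem 3.1]{ivrii1}. For $\omega=0$, (\ref{eq:main}) says that $F$ is inner and $[F']=[H]$, as in \cite{ivrii2}. In general, $[x]$ is a copy of the closure of the polynomials in an $L^2$ space on $\overline\D$. J.~Thomson \cite{thomson} showed that such closures split into an analytic part and a full $L^2$ space. Theorem \ref{main} identifies both parts: $E$ is the set where finite boundary data is lost in the limit $n\to\infty$.
\end{remark}

We begin by describing the canonical solution in terms of $[x]$. For a non-constant self-map $F$, write $x_F=(2F',1-|F|^2)$. This vector is tight for $\lambda_F$.

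\begin{lemma}\label{least}
The metric $\lambda=|H|e^u$ is the least metric which dominates $x$. The least metric which dominates $x_F$ is $\lambda_F$.
\end{lemma}

\begin{proof}
Since $\lambda\ge\lambda_n$, it dominates $(H,e^{-h_n})$ for all $n$. Letting $n\to\infty$ in (\ref{eq:dom1}), we see that it dominates $x$. By the comparison principle, a metric which dominates $x$ lies above every $\lambda_n$, and hence above $\lambda$.

For $0<r<1$, the function $\log\frac r{1-r^2|F|^2}$ is a bounded solution of $\GCE_{2F'}$. By the comparison principle, a metric which dominates $x_F$ lies above $\lambda_{rF}$. Now let $r\to1$.
\end{proof}

\subsection{How does one find a generator?}\label{sec:generator}

It is awkward to work with $F'$ directly, because $1-|F|^2$ can oscillate along radii. We replace $-\log(1-|F|^2)$ by an almost monotone function with the same Laplacian. Given a metric $\lambda=\lambda_F$, let
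$$
d\mu(w)=\frac1{4\pi}(1-|w|^2)^2\lambda(w)^2|dw|^2\le\frac{|dw|^2}\pi .
$$
For $0\le\nu\le\mu$ and $z\in\overline\D$, put
$$
T\nu(z)=\int_\D\frac{d\nu(w)}{|1-\overline wz|^2},\qquad L(z)=|z|^2\,T\mu(z).
$$
The kernel $|1/z-\overline w|^{-2}$ of $L$ increases along each radius, so $L(r\zeta)$ increases to $L(\zeta)\in(0,\infty]$. Comparing with area measure, we find that in $\D$,
\begin{equation}\label{eq:T}
(1-|z|^2)\,T\nu(z)\le\frac{1-|z|^2}{|z|^2}\log\frac1{1-|z|^2}\le1,\qquad|\nabla L(z)|\le\frac C{1-|z|}.
\end{equation}

Next, let $t=t(z,w)=(1-|z|^2)(1-|w|^2)/|1-\overline wz|^2$, so that $G=-\frac12\log(1-t)$, and put
$$
R(z)=\frac1{2\pi}\int_\D\Bigl(G(z,w)-\frac{t(z,w)}2\Bigr)\lambda(w)^2|dw|^2 .
$$
The kernel is non-negative and M\"obius invariant. By the Schwarz--Pick lemma,
\begin{equation}\label{eq:R}
0\le R\le\int_0^1\frac{-\log(1-t)-t}{t^2}\,dt=1,\qquad\text{and clearly}\quad R\le G[\lambda^2].
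\end{equation}
A computation shows that
$$
L(z)-R(z)=\frac1{2\pi}\int_\D\Bigl(\frac{1-|w|^2}2\re\frac{1+\overline wz}{1-\overline wz}-G(z,w)\Bigr)\lambda(w)^2|dw|^2 .
$$
Therefore $\Delta(L-R)=\lambda^2$, and $\log(\lambda/|F'|)+R-L$ is harmonic. We obtain a holomorphic function $\varphi$, unique up to a rotation, which has the same zeros as $F'$ and satisfies
\begin{equation}\label{eq:phi}
|\varphi|=\lambda e^{R-L},\qquad|\varphi|^2(1-|z|^2)\,|dz|^2\le Ce^{-2L}\frac{d\mu}{1-|z|^2}.
\end{equation}

\begin{lemma}\label{jones}
For $0\le\nu\le\mu$ and $0\le\eta\in L^1(\T)$,
$$
\int_\D P[\eta]\,e^{-2T\nu}\frac{d\nu}{1-|z|^2}\le2\int\eta\,dm .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to show that $\int e^{-2T\nu(z)}|\zeta-z|^{-2}d\nu(z)\le2$ for each $\zeta\in\T$. The function
$$
A(s)=\int_{|\zeta-w|\ge s}|\zeta-w|^{-2}d\nu(w),\qquad s>0,
$$
is continuous and non-increasing. If $|\zeta-w|\ge|\zeta-z|$, then $|1-\overline wz|\le2|\zeta-w|$. Hence $T\nu(z)\ge A(|\zeta-z|)/4$, and our integral is at most $\int_0^\infty e^{-A/2}dA=2$.
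\end{proof}

Taking $\nu=\mu$, $\eta=1$ and using $L\ge T\mu-1$, we conclude that $\|\varphi\|$ is bounded by an absolute constant.

\begin{lemma}\label{dilation}
Let $y=(\varphi,\chi)$, where $|\chi|\le e^{-L}$ a.e.\ on $\T$. Every $K\in\M_F$ is the first coordinate of a vector in $[y]$.
\end{lemma}

\begin{proof}
Let $g=K/\varphi$ and $g_r(z)=g(rz)$, so that $g_ry\in[y]$. It is enough to show that these vectors stay bounded as $r\to1$, for then any weak limit point lies in $[y]$ and has first coordinate $K$. By Lemma \ref{trace} and (\ref{eq:majorant}), there is an $\eta\in L^1$, $\eta\ge0$, such that
\begin{equation}\label{eq:g}
|g|^2e^{-2L}\le|K|^2/\lambda^2\le P[\eta].
\end{equation}

{\em The circle.} Since $L(r\zeta)\le L(\zeta)$, we have $|g_r\chi|^2(\zeta)\le P[\eta](r\zeta)$. Thus $\|g_r\chi\|_{L^2}^2\le\|\eta\|_{L^1}$.

{\em The annulus $r<|z|<1$.} Let $\nu$ be the restriction of $\mu$ to this annulus. Then $T\nu(rz)\le\int_r^1\frac{2s\,ds}{1-r^2s^2}\le1$. By the monotonicity of the kernel of $L$ and (\ref{eq:T}),
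$$
L(z)-L(rz)\ge|z|^2T\nu(z)-T\nu(rz)\ge T\nu(z)-2 .
$$
Combining this with (\ref{eq:phi}) and (\ref{eq:g}), we get
$$
\int_{|z|>r}|g_r\varphi|^2(1-|z|^2)\,|dz|^2\le C\int_\D P[\eta](rz)\,e^{-2T\nu(z)}\frac{d\nu(z)}{1-|z|^2}\le C\|\eta\|_{L^1}.
$$
In the last step, we applied Lemma \ref{jones} to the density $P[\eta](r\,\cdot)$.

{\em The disk $|z|\le r$.} For $\xi\in[rz,z]$, the disk $B(\xi,(1-|\xi|)/2)$ lies within a bounded hyperbolic distance of $z$. On this disk, $|g|^2\le Ce^{2L(z)}P[\eta](z)$ by (\ref{eq:g}), (\ref{eq:T}) and Harnack's inequality. Cauchy's estimate for $g'(\xi)$ gives
$$
|g(rz)-g(z)|^2\le C\,\frac{(1-r)^2}{(1-|z|)^2}\,e^{2L(z)}P[\eta](z).
$$
As $|\varphi|\le Ce^{-L}/(1-|z|)$,
$$
\int_{|z|\le r}|g_r\varphi-K|^2(1-|z|^2)\,|dz|^2\le C\|\eta\|_{L^1}\int_0^r\frac{(1-r)^2}{(1-s)^3}\,ds\le C\|\eta\|_{L^1}.
$$
Since $K\in A^2_1$, the three estimates show that $g_ry$ is bounded.
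\end{proof}

\subsection{Why does $[x]$ project onto $\M_F$?}

\begin{lemma}\label{onto}
In the setting of Theorem \ref{main}, the first coordinates of the vectors in $[x]$ lie in $\M_F$. Every $K\in\M_F$ is the first coordinate of a vector in $[x]$ which is tight for $\lambda=\lambda_F$.
\end{lemma}

\begin{proof}
The first statement follows from Lemmas \ref{least} and \ref{closed}. For the second, let $L_n,R_n,\varphi_n$ be the functions associated to $\lambda_n$. The quotient $b_n=\varphi_n/H$ is holomorphic, and
$$
|b_n|=e^{u_n+R_n-L_n}\le e^{n+1}.
$$
Hence $b_nx=(\varphi_n,b_n\omega)\in[x]$. By (\ref{eq:R}), $R_n\le e^{2n}U_H$, so $R_n^*=0$ a.e. Therefore
\begin{equation}\label{eq:bn}
|b_n\omega|=e^{h_n}|\omega|\,e^{-L_n}\le e^{-L_n}\quad\text{a.e.\ on }\T .
\end{equation}
As $\|\varphi_n\|\le C$, a subsequence of $b_nx$ converges weakly to some $y\in[x]$.

By monotone convergence, $L_n$ increases to $L$ on $\overline\D$ and $R_n$ increases to $R$ on $\D$. Thus $|\varphi_n|\to|\varphi|$, and after rotating $\varphi$, we can write $y=(\varphi,\chi)$. For each $j$, the condition $|\chi|\le e^{-L_j}$ defines a closed convex subset of $L^2$, which by (\ref{eq:bn}) contains $b_n\omega$ for $n\ge j$. It follows that
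$$
|\chi|\le e^{-L}\le(|\varphi|/\lambda)^*\le|\chi|\quad\text{a.e.\ on }\T .
$$
Here, the second inequality holds because $R\ge0$, and the third because $\lambda$ dominates $y\in[x]$. So $y$ is tight. Lemmas \ref{dilation} and \ref{closed} complete the proof.
\end{proof}

\subsection{Why does $F'$ generate $\M_F$?}

\begin{lemma}\label{model}
For every non-constant self-map $F$, the first coordinate maps $[x_F]$ isometrically onto $\M_F$. In particular, $\M_F$ is a Hilbert space in which the polynomial multiples of $F'$ are dense.
\end{lemma}

\begin{proof}
By Lemma \ref{least}, $F$ is a Liouville map of the canonical solution of $x_F$. The projection is therefore onto by Lemma \ref{onto}. It is isometric because all vectors in $[x_F]$ are tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{onto}, $[x]$ contains a tight vector with first coordinate $2F'$. Its second coordinate has the form $\theta(1-|F|^2)$ with $|\theta|=1$. Let $X_1$ be the subspace that it generates. This is the image of $[x_F]$ under the unitary map $(K,\chi)\to(K,\theta\chi)$, so it projects isometrically onto $\M_F$. Since $[x]$ has the same projection,
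$$
[x]=X_1+(\{0\}\oplus X_0),\qquad X_0=\{\chi:(0,\chi)\in[x]\}.
$$
Taking the closure of this projection in $A^2_1$ also gives $[H]=[F']$.

Clearly, $X_0$ is closed and invariant under multiplication by $\zeta$. We claim that it is invariant under multiplication by $\overline\zeta$. Suppose that $q_nx\to(0,\chi)$ for polynomials $q_n$. Then $q_n\to0$ uniformly on any circle $|z|=r$ which avoids the zeros of $H$, so $q_n(0)\to0$. Since multiplication by $z$ is bounded below on $A^2_1$,
$$
\frac{q_n-q_n(0)}z\,x\to(0,\overline\zeta\chi),
$$
as claimed. By Wiener's theorem on doubly invariant subspaces, $X_0=L^2(E')$ for a measurable set $E'$.

The vector $(2F',\theta(1-|F|^2)1_{\T\setminus E'})$ belongs to $[x]$, so it is dominated by $\lambda_F$. By (\ref{eq:dom2}), $|F|=1$ a.e.\ on $E'$. Second coordinates in $X_1$ vanish where $|F|=1$, so the sum is orthogonal. Comparing the supports of the second coordinates on the two sides, we find that up to null sets,
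$$
\{\omega\ne0\}=\{|F|<1\}\sqcup E' .
$$
Thus $E'=E$. Finally, the component of $x$ in $X_1$ is $(H,\omega1_{\{|F|<1\}})$. It is tight and $|H|/\lambda_F=e^{-u}$, which gives the boundary values of $u$.
\end{proof}

\subsection{Why is the correspondence a bijection?}

\begin{proof}[Proof of Theorem \ref{classification}: parts (a) and (b)]
By Lemma \ref{model}, $\M_F$ is a de Branges subspace generated by $F'$. For a polynomial $q$, the excess of $2qF'$ is $\int|q|^2(1-|F|^2)^2dm$. Hence the excess vanishes identically exactly when $F$ is inner.

If $\lambda_{F_1}\le\lambda_{F_2}$, the contractive inclusion is evident from (\ref{eq:norm}). Conversely, a contractive inclusion implies that for all polynomials $q$,
$$
\int|q|^2\bigl((2|F_1'|/\lambda_{F_2})^*\bigr)^2dm\le\int|q|^2(1-|F_1|^2)^2dm .
$$
Letting $|q|^2$ run over the translates of the Fej\'er kernels, we see that $\lambda_{F_2}$ dominates $x_{F_1}$. By Lemma \ref{least}, $\lambda_{F_1}\le\lambda_{F_2}$. This proves (b), and injectivity follows from Liouville's theorem.

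For surjectivity, let $\M$ be a de Branges subspace generated by $H\not\equiv0$. The form $q\to e(qH)$ on polynomials is non-negative and invariant under multiplication by $z$. By Herglotz's theorem, it equals $\int|q|^2d\sigma$ for a finite positive measure $\sigma$ on $\T$.

Let $Z\subset\T$ be compact with $m(Z)=0$. Approximating the powers of a peak function for $Z$, we get uniformly bounded polynomials $q_n$ which converge to $1_Z$ pointwise on $\overline\D$. Then $q_nH$ is a Cauchy sequence in $\M$ which tends to $0$ in $A^2_1$. So it tends to $0$ in $\M$, and $\sigma(Z)=0$.

Thus $d\sigma=|\omega|^2dm$ for some $\omega\in L^2$, and the first coordinate maps $[(H,\omega)]$ isometrically onto $\M$. Normalize the generator using (\ref{eq:outer}) and apply Theorem \ref{main}. As the projection is injective, $E$ is a null set, and $\M=\M_F$ with equality of norms.
\end{proof}

\subsection{Why is it a homeomorphism?}

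\begin{lemma}\label{lsc}
Suppose that $F_n(0)=0$, that $\|K_n\|_{F_n}$ is bounded, and that $F_n\to F$ and $K_n\to K\not\equiv0$ locally uniformly. Then $F$ is non-constant, $K\in\M_F$ and $\|K\|_F\le\liminf\|K_n\|_{F_n}$. The functions $V_n=|K_n|^2/\lambda_{F_n}^2$ converge locally uniformly to $V=|K|^2/\lambda_F^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{trace}, $V_n\le N_n:=U_{K_n}+P[V_n^*]$. By (\ref{eq:majorant}) and the Schwarz lemma, the quotients $K_n/F_n'$ form a normal family. Any limit $q$ satisfies $K=qF'$, so $F$ is non-constant and $V_n\to V$. Green's formula for $N_n$ on $B(0,r)$ gives
$$
\int V_n(r\zeta)\,dm+\frac1\pi\int_{|z|<r}|K_n|^2\log\frac r{|z|}\,|dz|^2\le N_n(0)=\|K_n\|^2_{F_n}.
$$
Let $n\to\infty$ and then $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}: part (c)]
Write $k_n$ and $k$ for the reproducing kernels at $a$.

($\Rightarrow$) We may assume that $F_n\to F$ in $H^2$. Since $\sqrt{k_n(a)}$ is the maximum of $|K(a)|$ over the unit ball of $\M_{F_n}$, Lemma \ref{lsc} and a normal families argument give $\limsup k_n(a)\le k(a)$. For a polynomial $q$, we have $qF_n'\to qF'$ in $A^2_1$ and $\|qF_n'\|_{F_n}\to\|qF'\|_F$. From the identity
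$$
\|k_n-qF_n'\|_{F_n}^2=k_n(a)-2\re(qF_n')(a)+\|qF_n'\|_{F_n}^2,
$$
we get $\limsup\|k_n-qF_n'\|_{F_n}\le\|k-qF'\|_F$. Hence $\limsup\|k_n-k\|\le2\|k-qF'\|_F$, which can be made arbitrarily small by (a).

($\Leftarrow$) It suffices to show that every subsequence of $F_n$ has a further subsequence which converges in $H^2$ to a non-constant map $J$. Indeed, by the first half of the proof, $\M_J$ and $\M_F$ then have the same kernels, so $J$ is a rotation of $F$.

Fix $a$ with $F'(a)\ne0$, so that $k\not\equiv0$, and put $V_n=|k_n|^2/\lambda_{F_n}^2$. The norms $\|k_n\|^2_{F_n}=k_n(a)$ are bounded. Pass to a subsequence along which $F_n\to J$ locally uniformly, the measures $V_n^*\,dm$ converge weak-$*$ to a measure $\sigma$, and $|F_n-J|^2$ converges weak-$*$ in $L^\infty(\T)$ to a function $\delta\ge0$. By Lemma \ref{lsc}, $J$ is non-constant, $k\in\M_J$ and $V_n\to V=|k|^2/\lambda_J^2$.

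We must show that $\delta=0$. Since $|F_n|^2\to|J|^2+\delta$ weak-$*$, this is true a.e.\ where $|J|=1$. At a.e.\ point where $|J|<1$, the function $k/J'$ is non-tangentially bounded by Lemma \ref{trace} and (\ref{eq:majorant}). By the theorems of Plessner and Privalov, $V^*>0$ a.e.\ on this set.

Fix $z_0\in\D$ with $V(z_0)>0$, and $\varepsilon,t\in(0,1)$. Set
$$
\Phi=\frac{F_n-F_n(z_0)}t,\qquad W=\log^+\frac{V_n\,\bigl((1-|\Phi|^2)^+\bigr)^2}\varepsilon .
$$
Since $2t|\Phi'|\le\lambda_{F_n}$, on the set $\{W>0\}$ we have
$$
\Delta W=-2\lambda_{F_n}^2-\frac{8|\Phi'|^2}{(1-|\Phi|^2)^2}\ge-\frac{4\lambda_{F_n}^2}{t^2(1-|\Phi|^2)^2}\ge-\frac{4|k_n|^2}{\varepsilon t^2}.
$$
As $W$ is continuous and non-negative, $W-2U_{k_n}/(\varepsilon t^2)$ is subharmonic on $\D$. Also, $W\le V_n+1_{\{|\Phi|<1\}}\log(1/\varepsilon)$, and $W^*=0$ a.e.\ on $B=\{\zeta\in\T:|\Phi(\zeta)|\ge1\}$. The maximum principle at $z_0$ yields
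$$
P[1_B](z_0)\,\log\frac1\varepsilon\le\Bigl(\log\frac1{V_n}+P[V_n^*]+\frac{2U_{k_n}}{\varepsilon t^2}\Bigr)(z_0).
$$
The quantity $P[|F_n-F_n(z_0)|^2](z_0)$ is at most $t^2+4P[1_B](z_0)$, and it converges to $P[\delta+|J-J(z_0)|^2](z_0)$. Therefore
$$
P[\delta](z_0)\le t^2+\frac4{\log(1/\varepsilon)}\Bigl(\log\frac1V+P[\sigma]+\frac{2U_k}{\varepsilon t^2}\Bigr)(z_0).
$$
Along a.e.\ radius ending in $\{|J|<1\}$, we have $P[\delta]\to\delta$ and $U_k\to0$, while $\log(1/V)$ and $P[\sigma]$ have finite limits. Taking this limit, and then letting $\varepsilon\to0$ and $t\to0$, we obtain $\delta=0$.
\end{proof}

\subsection{Can one divide by $F'$?}

\begin{lemma}\label{radial}
Let $F$ be a non-constant self-map with $F(0)=0$. Suppose that $f$ and $f_0$ are holomorphic in $\D$, $f'=F'f_0'$ and $f_0(0)=0$. Then, with an absolute constant $C$,
$$
|f_0(r\zeta)|\le C\sup_{0\le s\le r}\Bigl(|f|+\frac{|f'|}{\lambda_F}\Bigr)(s\zeta),\qquad\zeta\in\T,\quad0<r<1 .
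$$
\end{lemma}

\begin{proof}
Let $\psi=(1-|z|^2)/(1-|F|^2)\le1$. We first show that
\begin{equation}\label{eq:variation}
\int_0^1|\nabla\psi(s\zeta)|\,ds\le C .
\end{equation}
By the Herglotz representation of $\re\frac{1\pm F}{1\mp F}$, there are probability measures $\sigma_\pm$ such that
$$
D_\pm(z):=\frac1{\psi\,|1\mp F|^2}=\int_{\T}\frac{d\sigma_\pm(\xi)}{|\xi-z|^2}.
$$
Since $4\psi=1/D_++1/D_-+2(1-|z|^2)$, it is enough to prove (\ref{eq:variation}) for $1/D$, where $D=D_\pm$. Put
$$
\Lambda(r)=1+\int_0^r\!\int_{\T}\frac{2\,d\sigma_\pm(\xi)}{|\xi-s\zeta|^3}\,ds,
$$
so that $|\nabla D(r\zeta)|\le\Lambda'(r)$. For $s\le r$, we have $|\xi-r\zeta|+(r-s)\le3|\xi-s\zeta|$. Integrating in $s$ and using $D\ge1/4$, we get $\Lambda(r)\le1+27D(r\zeta)\le31D(r\zeta)$. Hence
$$
\int_0^1|\nabla(1/D)(s\zeta)|\,ds\le31^2\int_0^1\frac{\Lambda'}{\Lambda^2}\,ds\le31^2,
$$
which proves (\ref{eq:variation}).

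Let $\beta=z\overline F\psi$. Differentiating $\psi$ gives the identity $1=\beta F'+(1-|F|^2)(\psi-z\partial_z\psi)$, and so
$$
f_0'=\beta f'+(1-|F|^2)f_0'\cdot(\psi-z\partial_z\psi).
$$
Integrate this over $[0,r\zeta]$, using integration by parts in the first term. We have $|\beta|\le1$ and $(1-|F|^2)|f_0'|=2|f'|/\lambda_F$. Since $\psi|F'|\le1$, the radial derivative of $\beta$ is at most $2+|\nabla\psi|$ in modulus. The lemma now follows from (\ref{eq:variation}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
If $I$ is inner, then $\lambda_I$ dominates $(I',0)$. By Lemma \ref{closed},
\begin{equation}\label{eq:inner}
|K|^2/\lambda_I^2\le U_K,\qquad K\in[I'].
\end{equation}
For $p=\infty$, use Theorem \ref{main} with $\omega=0$ to choose an inner function with $[I']=[f']$ and $I(0)=0$. As $U_{f'}\le\|f\|^2_{H^\infty}$, the bound on $f_0=\int_0^zf'/I'$ follows from (\ref{eq:inner}) and Lemma \ref{radial}.

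For $p<\infty$, we use a theorem of W.~Cohn \cite{cohn}: one can write $f'=Ob'$, where $O$ is outer, $\|O\|_{H^p}\le C_p\|f\|_{H^p}$ and $\|b\|_{\mathrm{BMOA}}\le1$. By the equivalence of the Garsia and BMO norms, $U_{b'}\le C$. Choose $I$ with $[I']=[b']$ and $I(0)=0$. Then $|f'|/\lambda_I\le C|O|$ by (\ref{eq:inner}). Lemma \ref{radial} and the Hardy--Littlewood maximal theorem give $\|f_0\|_{H^p}\le C_p\|f\|_{H^p}$. In both cases, $I'$ and $f'$ have the same zeros, so $f_0$ has no critical points.

Finally, let $p\ge2$. Then $[I']=[f']$, by construction or by (\ref{eq:outer}). Any non-zero $K\in[I']$ has a Cohn factorization $K=Ob'$ with $O\in H^2$, and $b'\in[K]\subset[I']$ by (\ref{eq:outer}). The estimate above, with exponent $2$, shows that $\|K/I'\|\le C\|K\|$. If $q_n$ are polynomials with $q_nf'\to I'$, it follows that $q_nf_0'\to1$. Hence $[f_0']=A^2_1$.
\end{proof}

\section{Further remarks and open problems}

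\begin{enumerate}
\item The space $\M_F$ records more than $[F']$ and the radial limits of $\lambda_F$. Let $S$ be a non-constant singular inner function with $[S]=A^2_1$, see \cite{HKZ}. The Liouville maps associated to $(1,1)$ and $(S,1)$ both satisfy $[F']=A^2_1$ and $\lambda_F^*=1$ a.e. However, the corresponding spaces are $H^2$ and $SH^2$.

\item For closed subspaces, convergence of the kernels in norm is the same as strong convergence of the orthogonal projections. Thus the bijection in Theorem \ref{ivrii} is a homeomorphism. Since inner functions are $H^2$ limits of finite Blaschke products, every non-zero cyclic subspace of $A^2_1$ is a limit of zero-based subspaces of finite codimension. This is a theorem of S.~Shimorin \cite{shimorin}, and a proof along these lines was requested in \cite[Section 4]{ivrii1}.

\item Finite Blaschke products are dense among all self-maps in the topology of locally uniform convergence. Theorem \ref{classification}(c) does not cover this weaker convergence. What are the possible pointwise limits of the kernels when the Blaschke products converge to a given map which is not inner?

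\item We have not determined the best constants in Theorem \ref{division}. What are they for $p=2$ and $p=\infty$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Aleman, S.~Richter, C.~Sundberg, {\em Beurling's theorem for the Bergman space}, Acta Math. 177 (1996), 275--310.

\bibitem{cohn} W.~S.~Cohn, {\em A factorization theorem for the derivative of a function in $H^p$}, Proc. Amer. Math. Soc. 127 (1999), 509--517.

\bibitem{garnett} J.~B.~Garnett, {\em Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{GV} A.~Grigor'yan, I.~Verbitsky, {\em Pointwise estimates of solutions to semilinear elliptic equations and inequalities}, J. Anal. Math. 137 (2019), 559--601.

\bibitem{hedenmalm} H.~Hedenmalm, {\em A factorization theorem for square area-integrable analytic functions}, J. Reine Angew. Math. 422 (1991), 45--68.

\bibitem{HKZ} H.~Hedenmalm, B.~Korenblum, K.~Zhu, {\em Theory of Bergman Spaces}, Springer, 2000.

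\bibitem{heins} M.~Heins, {\em On a class of conformal metrics}, Nagoya Math. J. 21 (1962), 1--60.

\bibitem{ivrii1} O.~Ivrii, {\em Critical structures of inner functions}, J. Funct. Anal. 281 (2021); arXiv:2011.07730.

\bibitem{ivrii2} O.~Ivrii, {\em Critical structures of inner functions II}, preprint, 2026, arXiv:2609.08809.

\bibitem{jones} P.~W.~Jones, {\em $L^\infty$ estimates for the $\overline\partial$ problem in a half-plane}, Acta Math. 150 (1983), 137--152.

\bibitem{kraus} D.~Kraus, {\em Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature}, Proc. London Math. Soc. 106 (2013), 931--956.

\bibitem{KR} D.~Kraus, O.~Roth, {\em Critical points of inner functions, nonlinear partial differential equations, and an extension of Liouville's theorem}, J. London Math. Soc. 77 (2008), 183--202.

\bibitem{luecking} D.~H.~Luecking, {\em Zero sequences for Bergman spaces}, Complex Variables Theory Appl. 30 (1996), 345--362.

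\bibitem{sarason} D.~Sarason, {\em Shift-invariant spaces from the Brangesian point of view}, in: The Bieberbach Conjecture, Amer. Math. Soc., 1986, 153--166.

\bibitem{shimorin} S.~Shimorin, {\em Approximate spectral synthesis in the Bergman space}, Duke Math. J. 101 (2000), 1--39.

\bibitem{thomson} J.~E.~Thomson, {\em Approximation in the mean by polynomials}, Ann. of Math. 133 (1991), 477--507.

\bibitem{tsuji} M.~Tsuji, {\em Potential Theory in Modern Function Theory}, Maruzen, 1959.

\end{thebibliography}

\end{document}
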